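\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{restated}{Theorem \ref{main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}

\title[A counting proof for the word problem of $\Z^n$]{A counting proof that the word problem of $\Z^n$ is multiple context-free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{word problem} of a finitely generated group is the language of words that evaluate to the identity. Ho proved that the word problem of $\Z^n$ is $(8\lfloor\frac{n+1}{2}\rfloor-2)$-multiple context-free, and Gebhardt, Meunier and Salvati lowered this parameter to the optimal value $n$. Both papers rely on theorems of Borsuk--Ulam type. We give a short proof, with the optimal parameter, that uses no outside theorem. Its main step is a telescoping sum, taken modulo $2$, over the letters of a word.
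\end{abstract}

\maketitle

\section{Introduction}

A \emph{formal language} over a finite alphabet $\Sigma$ is a subset of the free monoid $\Sigma^*$. If $\Sigma=\Sigma^{-1}$ generates a group $G$, the words that evaluate to the identity form a language $W(G)$, the \emph{word problem} of $G$. The complexity of this language reflects the structure of the group. It is regular exactly for finite groups, by Anisimov \cite{An71}, and context-free exactly for virtually free groups, by Muller and Schupp \cite{Mu83}.

For free abelian groups one turns to the larger class of \emph{multiple context-free languages} of Seki et al.\ \cite{Se91}. Salvati \cite{Sa15} proved that $W(\Z^2)$ is $2$-multiple context-free. Nederhof \cite{Ne16} shortened the argument, and Caminati \cite{Ca24} found an elementary one, also limited to rank two. The general case is due to Ho \cite{Ho18}, who obtained the parameter $8\lfloor\frac{n+1}{2}\rfloor-2$. Gebhardt, Meunier and Salvati \cite{GMS22} then reached the parameter $n$, which Nederhof \cite{Ne17} had conjectured and shown to be the least possible. The purpose of this paper is to give a simpler proof of these two results.

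\begin{theorem}[\cite{Ho18}, \cite{GMS22}]\label{main}
For every $n\ge1$, the language $W(\Z^n)$ is $n$-multiple context-free. In particular, it is $(8\lfloor\frac{n+1}{2}\rfloor-2)$-multiple context-free.
\end{theorem}

As in both papers, the task is to split a tuple of words with trivial product into two shorter such tuples. Ho views the words as curves, halves them by a lemma of Burago \cite{Bu92} that rests on the Borsuk--Ulam theorem, and moves the cuts back to the lattice in two stages. Gebhardt, Meunier and Salvati use a necklace splitting theorem with signed beads. They obtain it from the Hobby--Rice theorem \cite{HR65} and a rounding argument, and they also give a combinatorial route through lemmas of Tucker type. Their decomposition lemma needs every component to have length at least two and no two end letters of components to be inverse, so the remaining tuples are treated in separate cases.

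We make two simplifications. First, a direct count on the word (Lemma \ref{main lemma}) replaces the topological theorem, together with the work of translating to and from its setting. Second, by setting aside one suitable letter for each generator, we obtain a splitting that applies whenever the first and last letters of the whole word are not inverse. The components may have any length, including zero. What is left is the same induction on length as for the usual context-free grammar of $W(\Z)$.

The closest earlier work is \cite{GMS22}. From it we take the interleaving production rule, the change of sign between consecutive components, and the idea of making a splitting proper by separating the first letter from the last. The main lemma is a form of necklace splitting, and its antecedents are listed in Remark \ref{credit}.

Section \ref{dab} recalls the definitions, Section \ref{naml} contains the counting lemma, and Section \ref{mt} deduces Theorem \ref{main}.

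\section{Definition and background}\label{dab}

We use the grammars of \cite{Se91}, written in the notation of \cite{Ho18}.

\begin{definition}
A \emph{$K$-multiple context-free grammar} consists of a finite alphabet $\Sigma$, finitely many \emph{non-terminals}, each with an \emph{arity} of at most $K$, a non-terminal $S$ of arity $1$ called the \emph{start symbol}, and finitely many \emph{production rules}
$$I_0(z_1,\ldots,z_{m_0})\leftarrow I_1(x^1_1,\ldots,x^1_{m_1}),\ldots,I_p(x^p_1,\ldots,x^p_{m_p}).$$
Here $p\ge0$, each $I_i$ is a non-terminal of arity $m_i$, the $x^i_j$ are distinct variables, and the $z_i$ are words in these variables and the letters of $\Sigma$. No variable may occur twice in $z_1\cdots z_{m_0}$.

Substituting words of $\Sigma^*$ for the variables gives an \emph{instance} of the rule. Inductively, the left side of an instance is \emph{derivable} if all terms on its right side are. The grammar \emph{produces} the set of words $w$ for which $S(w)$ is derivable. A language produced in this way is \emph{$K$-multiple context-free}, and we omit $K$ when its value does not matter.
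\end{definition}

\begin{example}
Write $\epsilon$ for the empty word. The rules
$$I(\epsilon,\epsilon)\leftarrow,\qquad I(xc,yc)\leftarrow I(x,y)\quad(c\in\Sigma),\qquad S(xy)\leftarrow I(x,y)$$
derive $I(u,v)$ exactly when $u=v$. Hence $\{uu\mid u\in\Sigma^*\}$ is $2$-multiple context-free.
\end{example}

The following closure property is needed only for the corollary at the end of the paper.

\begin{theorem}[see \cite{Se91}, \cite{GKS18}]\label{finite-index}
Let $H$ be a subgroup of finite index in a finitely generated group $G$. If $W(H)$ is multiple context-free for some finite generating set of $H$, then $W(G)$ is multiple context-free for every finite generating set of $G$.
\end{theorem}

\section{Notations and main lemma}\label{naml}

Let $e_1,\ldots,e_n$ be the standard basis of $\Z^n$. For a finite multiset $C$ of real numbers, thought of as cuts, and an integer $q$, put
$$s_C(q)=(-1)^{\#\{t\in C\,\mid\, t<q\}},$$
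where elements are counted with multiplicity.

Fix $k\le n$ and a sequence $v_1,\ldots,v_L$ of vectors in $\{0,\pm e_1,\ldots,\pm e_k\}$. We call $1,\ldots,L$ the \emph{positions}. A position $q$ has \emph{type} $j$ if $v_q=\pm e_j$, and has no type if $v_q=0$. For a set $P$ of positions, let
$$D(P)=\sum_{q\notin P}s_P(q)\,v_q .$$
In words, we delete the terms in $P$ and add up the remaining stretches with alternating signs.

\begin{lemma}\label{main lemma}
Suppose that each of the types $1,\ldots,k$ occurs an odd number of times. Then there is a set $P=\{p_1,\ldots,p_k\}$, with $p_j$ of type $j$, such that $D(P)=0$.
\end{lemma}

\begin{proof}
For $0\le r\le k$, let $T_r$ be the family of sets $\{p_1,\ldots,p_r\}$ with $p_j$ of type $j$. Call $P\in T_r$ \emph{balanced} if the first $r$ coordinates of $D(P)$ vanish, and let $b_r$ be the number of balanced sets in $T_r$. As $T_0=\{\emptyset\}$, we have $b_0=1$. We show that $b_r\equiv b_{r+1}\pmod 2$ for $r<k$. Then $b_k$ is odd, which proves the lemma.

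Fix $r<k$. For $d\in\Z^n$, let $\varphi(d)=1$ if $d_1=\cdots=d_r=0$ and $d_{r+1}>0$, and let $\varphi(d)=0$ otherwise.

Take $P\in T_r$ and slide one extra cut along the sequence: for $0\le i\le L$, let $D_i$ be the sum $D(P)$ with the signs of the terms at positions $q>i$ reversed. Then $D_0=-D(P)$ and $D_L=D(P)$. Coordinate $r+1$ of $D(P)$ is a sum of an odd number of terms $\pm1$, so it is not zero. Hence $\varphi(D_0)+\varphi(D_L)$ equals $1$ if $P$ is balanced and $0$ if it is not. On the other hand,
$$\varphi(D_0)+\varphi(D_L)\equiv\sum_{q=1}^{L}\bigl(\varphi(D_{q-1})+\varphi(D_q)\bigr)\pmod 2 .$$
If $q\in P$, then $D_{q-1}=D_q$. If $q\notin P$, then $D_{q-1}$ and $D_q$ are the two vectors $D(P\cup\{q\})\pm v_q$, in some order. Summing over $P$ therefore gives
\begin{equation}\label{count}
b_r\equiv\sum_{P\in T_r}\,\sum_{q\notin P}\Bigl[\varphi\bigl(D(Q)+v_q\bigr)+\varphi\bigl(D(Q)-v_q\bigr)\Bigr]\pmod 2,
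\end{equation}
where $Q$ stands for $P\cup\{q\}$. We sort the pairs $(P,q)$ by the type of $q$.
\begin{itemize}
\item Suppose $q$ has type $j\le r$. Exchanging $q$ with the element of $P$ of type $j$ changes neither $Q$ nor $\{v_q,-v_q\}$, so it preserves the bracket. This exchange is an involution without fixed points, so these terms cancel in pairs.
\item Suppose $q$ has no type, or a type greater than $r+1$. Adding $\pm v_q$ does not affect $\varphi$, so the bracket is even.
\item Suppose $q$ has type $r+1$. These pairs correspond bijectively to the sets $Q\in T_{r+1}$. Coordinate $r+1$ of $D(Q)$ is an even integer $h$, so exactly one of $h+1$ and $h-1$ is positive if and only if $h=0$. Thus the bracket is odd if and only if $Q$ is balanced.
\end{itemize}
So the right side of \eqref{count} is congruent to $b_{r+1}$.
\end{proof}

\begin{remark}\label{credit}
The statement of Lemma \ref{main lemma} is a variant of the necklace splitting theorem for two thieves \cite{GW85}, \cite{AW86}. Signed beads appear in \cite{GMS22}, and the formulation with odd counts and one cut on a bead of each type appears, for instance, in \cite{BSW23}. Meunier \cite{Me08} proved the necklace theorem combinatorially from a cubical lemma of Fan, and P\'alv\"olgyi \cite{Pa09} from Tucker's lemma. Carrying a parity up one dimension at a time is the classical way to prove such lemmas \cite{Fa52}. Our point is that this can be done on the sequence itself, with no complex or labeling, and that it then reduces to the single congruence \eqref{count}.
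\end{remark}

\section{Proof of the main Theorem}\label{mt}

Let $\Sigma=\{a_1,A_1,\ldots,a_n,A_n\}$, where $a_j$ represents $e_j$ and $A_j=a_j^{-1}$ represents $-e_j$. We write $\overline w$ for the image in $\Z^n$ of a word $w$.

Factorizations may have empty factors. We say that $w=u_1\cdots u_l$ \emph{refines} $w=w_1\cdots w_n$ if each prefix $w_1\cdots w_i$ equals $u_1\cdots u_h$ for some $0\le h\le l$. In that case the list $u_1,\ldots,u_l$ can be divided into $n$ consecutive, possibly empty, blocks whose products are $w_1,\ldots,w_n$.

\begin{restated}
For every $n\ge1$, the language $W(\Z^n)$ is $n$-multiple context-free. In particular, it is $(8\lfloor\frac{n+1}{2}\rfloor-2)$-multiple context-free.
\end{restated}

\begin{proof}
The second statement follows from the first, since $n\le4n-2\le8\lfloor\frac{n+1}{2}\rfloor-2$. For the first, take the start symbol $S$, one non-terminal $I$ of arity $n$, and the rules
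\begin{align}
S(x_1\cdots x_n)&\leftarrow I(x_1,\ldots,x_n),\tag{R1}\\
I(\epsilon,\ldots,\epsilon)&\leftarrow,\tag{R2}\\
I(z_1,\ldots,z_n)&\leftarrow I(x_1,\ldots,x_n),\tag{R3}\\
I(z_1,\ldots,z_n)&\leftarrow I(x_1,\ldots,x_n),\ I(y_1,\ldots,y_n).\tag{R4}
\end{align}
There is one rule (R3) for each $c\in\Sigma$ and each factorization $z_1\cdots z_n$ of the formal word $c\,x_1\cdots x_n\,c^{-1}$. There is one rule (R4) for each factorization $z_1\cdots z_n$ of the formal word $x_1y_1\cdots x_ny_n$. These are finitely many rules.

In view of (R1), we must show that $I(w_1,\ldots,w_n)$ is derivable exactly when $w=w_1\cdots w_n$ lies in $W(\Z^n)$. Since $\Z^n$ is abelian, the rules derive only tuples with $\overline w=0$. For the converse we use the following splitting.

\begin{claim}
Let $w=w_1\cdots w_n\in W(\Z^n)$ be a nonempty word whose first and last letters are not inverse to each other. Then there is a refinement $w=u_1u_2\cdots u_{2n}$ such that $u=u_1u_3\cdots u_{2n-1}$ and $u'=u_2u_4\cdots u_{2n}$ are nonempty words in $W(\Z^n)$.
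\end{claim}

\begin{proof}
Write $w=c_1\cdots c_L$ with $c_q\in\Sigma$, and note that $L\ge2$. After renumbering the generators, the letters that occur in $w$ are $a_1,A_1,\ldots,a_k,A_k$. Since $c_L\ne c_1^{-1}$, we may also exchange some generators with their inverses so that $c_1,c_L\in\{a_1,\ldots,a_k\}$.

We cut $w$ at the \emph{gaps} $\frac12,\frac32,\ldots,L+\frac12$, and call all but the first and last of these \emph{inner}. Choose a multiset $F$ of $2n-1-k$ inner gaps that contains every inner gap at which some $w_i$ ends. This is possible because there are at most $n-1\le 2n-1-k$ such gaps, and we may fill up $F$ with copies of the gap $\frac32$.

For each $j\le k$, set aside one position $m_j$ with $c_{m_j}=a_j$, and let $M=\{m_1,\ldots,m_k\}$. Put $v_q=0$ for $q\in M$, and $v_q=s_F(q)\,\overline{c_q}$ for $q\notin M$. As $a_j$ and $A_j$ occur equally often in $w$, each type $j\le k$ occurs an odd number of times in $v_1,\ldots,v_L$. Lemma \ref{main lemma} gives a set $P=\{p_1,\ldots,p_k\}$, disjoint from $M$, with $c_{p_j}\in\{a_j,A_j\}$ and
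\begin{equation}\label{rest}
\sum_{q\notin P\cup M}s_P(q)\,s_F(q)\,\overline{c_q}=0 .
\end{equation}

Form a multiset $C$ of $2n-1$ gaps by adding to $F$, for each $j$, one of the two gaps $p_j\pm\frac12$. However we choose, $s_C(q)=s_P(q)s_F(q)$ for all positions $q\notin P$. Changing the $j$th choice reverses $s_C(p_j)$ and no other sign. So we can make the choices in such a way that
\begin{equation}\label{pair}
s_C(p_j)\,\overline{c_{p_j}}+s_C(m_j)\,\overline{c_{m_j}}=0\qquad(1\le j\le k).
\end{equation}
Adding \eqref{rest} and \eqref{pair}, we get $\sum_{q=1}^L s_C(q)\,\overline{c_q}=0$.

Cutting $w$ at $C$ gives a factorization $w=u_1\cdots u_{2n}$, in which repeated or non-inner gaps create empty factors. It refines $w_1\cdots w_n$ because $C$ contains $F$. The positions in $u_i$ have sign $s_C=(-1)^{i-1}$, so $\overline u-\overline{u'}=0$. Also $\overline u+\overline{u'}=\overline w=0$, and therefore $\overline u=\overline{u'}=0$.

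Suppose that $u$ or $u'$ is empty. Then all positions have the same sign $s_C$, and \eqref{pair} forces $c_{p_j}=A_j$ for every $j$. Thus no $p_j$ equals $1$ or $L$, so all $2n-1$ gaps in $C$ are inner. But then $s_C(1)=1$ and $s_C(L)=-1$, a contradiction.
\end{proof}

Now let $w=w_1\cdots w_n\in W(\Z^n)$. We derive $I(w_1,\ldots,w_n)$ by induction on the length of $w$. If $w$ is empty, we use (R2).

If $w=c\,w'c^{-1}$ for a letter $c$, delete the first and last letters of $w$ from the factors that contain them. This gives $w'=w'_1\cdots w'_n\in W(\Z^n)$, and $I(w'_1,\ldots,w'_n)$ is derivable by induction. The factorization $c\cdot w'_1\cdots w'_n\cdot c^{-1}$ refines $w_1\cdots w_n$, so a rule (R3) yields $I(w_1,\ldots,w_n)$.

Otherwise the Claim applies. Both $u$ and $u'$ are shorter than $w$, so by induction $I(u_1,u_3,\ldots,u_{2n-1})$ and $I(u_2,u_4,\ldots,u_{2n})$ are derivable. Since $u_1\cdots u_{2n}$ refines $w_1\cdots w_n$, a rule (R4) yields $I(w_1,\ldots,w_n)$.
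\end{proof}

A finitely generated virtually abelian group is either finite or contains some $\Z^n$, $n\ge 1$, with finite index. Theorems \ref{main} and \ref{finite-index} therefore recover the following consequence, also due to Ho \cite{Ho18}.

\begin{corollary}
Every finitely generated virtually abelian group has a multiple context-free word problem.
\end{corollary}

\end{document}
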